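\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\KK}{\mathbf K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\Gon}{Gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{Gonality and Clifford index of subcanonical curves:\\ the optimal twist}
\author{Claude}
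\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

For a smooth complex projective curve $C$, the gonality $\Gon(C)$ is the least degree of a morphism onto $\PP^1$. The Clifford index $\Cliff(C)$ is the minimum of $\deg L-2(h^0(L)-1)$ over the line bundles with $h^0(L)\ge2$ and $h^1(L)\ge2$. Suppose that $C\subset\PP^3$ has degree $d$, and let $l$ be the largest length of its intersection with a line. Projection from that line shows that $\Gon(C)\le d-l$. When equality holds, the gonality is said to be \emph{computable by multisecants}.

Basili [B] proved equality for complete intersections. Ellia and Franco [EF, Theorem 1.11] extended it to the zero loci of sections of $E(t)$, where $E$ is any rank two bundle and $t\gg0$. They also showed that such a curve, if not bielliptic, has $\Cliff(C)=\Gon(C)-3$ exactly when $l=3$. As Hartshorne observes [H3, Example 2.6], this gives little information for small $t$. For a null correlation bundle the bound in [EF] is $t\ge7$. Paoletti [P1] had earlier bounded the gonality from below in terms of Seshadri constants. Later work treats general projectively normal space curves (Hartshorne and Schlesinger [HS]) and complete intersections in $\PP^n$ (Hotchkiss, Lau and Ullery [HLU]). Neither class contains a zero locus of an indecomposable rank two bundle on $\PP^3$.

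Here we replace ``$t\gg0$'' by the best possible integral bound in terms of nefness (see Corollary 1.7 and Theorems 1.9 and 2.3).

\begin{main}
Let $E$ be a rank two vector bundle on $\PP^3$ and $t$ an integer such that $G=E(t-2)$ is nef, for instance globally generated. Let $C$ be any smooth curve which is the zero scheme of a section of $E(t)$.
\begin{enumerate}
\item[1)] $\Gon(C)=d-l$. Every morphism $C\to\PP^1$ of degree at most $d-5$ is the projection from a line. The same holds in degree $d-4$ unless $c_1(G)^2=2c_2(G)$.
\item[2)] If $C$ has genus at least $4$, then $\Cliff(C)=\Gon(C)-2$, unless $C$ is the complete intersection of two cubics.
\item[3)] The bound is optimal. There are such curves of arbitrarily large degree with $E(t-1)$ globally generated and $\Gon(C)<d-l$. There are others with $E(t-2)$ globally generated and a morphism of degree $d-4$ which is not a projection.
\end{enumerate}
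\end{main}

Thus the number of twists needed beyond nefness is two, whatever the Chern classes. For a null correlation bundle this means $t\ge3$.

The proof in [EF] applies Bogomolov's theorem on a surface through $C$ with known Picard group, and the numerical conditions needed there fail in our range. Instead we first put each fibre of a pencil on a curve of small degree. From two such curves we build an unstable sheaf of rank four on $\PP^3$. The nefness of $G$ then bounds its Harder--Narasimhan polygon.

Section 2 contains the examples. It also extends the gonality statement of [EF] to bundles of rank $n-1$ on $\PP^n$, assuming that $E(t-4)$ is globally generated.

Two questions are left open. We do not know whether 1) holds under the intermediate hypothesis that $E(t-1)$ is ample. Nor do we determine the best bound for the gonality when $n\ge4$.

\section{Gonality and Clifford index}

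Throughout, morphisms to $\PP^1$ are nonconstant, $H$ is the hyperplane class and $h_Z$ is the Hilbert function of a projective scheme $Z$. We first record Reider's argument (see [La1]) over a field which need not be algebraically closed.

\begin{lemma}
Let $S$ be a smooth integral projective surface over a field $\KK$ of characteristic zero, $M$ a nef divisor, and $\Gamma$ a closed point of degree $k<M^2/4$. Suppose that $H^0(K_S+M)\to H^0(\cO_\Gamma(K_S+M))$ is not surjective. Then there is an effective divisor $D$ through $\Gamma$ with
\[D\cdot(M-D)\le k,\qquad 2D\cdot M<M^2.\]
\end{lemma}

\begin{proof}
Serre duality gives an extension $0\to\cO_S\to\mathcal V\to\cI_\Gamma(M)\to0$ which does not split locally at $\Gamma$. So $\mathcal V$ is locally free, and $c_1(\mathcal V)^2>4c_2(\mathcal V)$. The geometric components of $S$ are conjugate, so Bogomolov's theorem [HL, 7.3.3] applies on each of them. It gives a saturated subsheaf $\cO(M-D)\subset\mathcal V$ with $M-2D$ in the positive cone. This subsheaf is unique, hence defined over $\KK$. We get $D\cdot(M-D)\le c_2(\mathcal V)=k$ and $(M-2D)\cdot M>0$. In particular $(M-D)\cdot M>0$, so the map $\cO(M-D)\to\cI_\Gamma(M)$ is nonzero.
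\end{proof}

\begin{lemma}
Let $E$ be a bundle of rank $n-1$ on $\PP^n$ with $E(-2)$ nef, and let the smooth curve $C$ be the zero scheme of a section of $E$. Then $C$ is connected, nondegenerate and linearly normal. In particular $\phi:C\to\PP^1$ is a linear projection as soon as $H^0(\cO_C(1)\otimes\phi^*\cO(-1))\ne0$.
\end{lemma}

\begin{proof}
By the Koszul complex it suffices to show that $H^q(\Lambda^iE^*\otimes\cO(p))=0$ for $p=0,1$, $1\le i\le n-1$ and $q\le i$. Le Potier's theorem [La2, 7.3.5] says that $H^q(\Lambda^aF^*)=0$ for $F$ ample, $a>0$ and $q<n-\rk F+a$. If $i=p=1$, take $F=E(-1)$ and $a=1$. Otherwise take $F=E(-1)\oplus\cO(i-p)$ and $a=i+1$; then $\Lambda^iE^*\otimes\cO(p)$ is a summand of $\Lambda^aF^*$.
\end{proof}

\begin{notation}
For the rest of this section we absorb the twist into $E$. So $E$ has rank two on $\PP^3$, $G=E(-2)$ is nef, and the smooth curve $C$ is the zero scheme of a section of $E$. Its degree is $d=c_2(E)$ and its genus is $g$. We set
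\[c=c_1(E),\qquad m=c-2,\qquad e=c-4,\qquad w=m^2+4-2d.\]
Then $\omega_C=\cO_C(e)$, $c_1(G)=e\ge0$, $c_2(G)=d-2m$ and $w=c_1(G)^2-2c_2(G)$.
\end{notation}

Part b) of the next lemma is a Seshadri-type estimate, as in [P1].

\begin{lemma}
a) We have $2m\le d\le m^2/2+2$. In particular $w\ge0$.

b) If $\Lambda$ is a locally Cohen--Macaulay curve not containing $C$, then $\deg(C\cap\Lambda)\le m\deg\Lambda$.

c) If $C$ lies on a surface of degree $m-u$, then $u(e^2+w)\le2ew$. In particular, if $u>0$ and $w<e^2$, then $u^2<w$.
\end{lemma}

\begin{proof}
The tautological class $\xi$ on $\PP(G)$ is nef, with $\xi^4=ew$ and $\xi^3H=e^2-c_2(G)=(e^2+w)/2$.

a) Both numbers are nonnegative, so $w\ge0$. Also $c_2(G)\ge0$, as for every nef bundle [La2, 8.2.1].

b) Suppose first that $\Lambda$ is integral, with normalization $\tilde\Lambda$. The section vanishes on a divisor $Z$ of $\tilde\Lambda$. So the pull-back of $G$ has a quotient line bundle of degree $m\deg\Lambda-\deg Z$, which must be nonnegative.

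In general, let $\Lambda_i$ be the reduced components, $\mu_i$ their multiplicities and $Z_i$ the corresponding divisors. At $x\in C\cap\Lambda$ choose a general $f\in\cI_{C,x}$. The length of $C\cap\Lambda$ at $x$ is at most that of $\cO_{\Lambda,x}/(f)$. Since $\Lambda$ is Cohen--Macaulay, the latter is $\sum\mu_i\deg_xZ_i$. Now sum over $x$.

c) The sequence $0\to\cO\to E\to\cI_C(c)\to0$ gives $H^0(G(-u))\ne0$. Hence $\xi^3(\xi-uH)\ge0$, which is the first assertion. If $u>0$ and $w<e^2$, it forces $w>0$ and $u\le 2ew/(e^2+w)<\sqrt w$.
\end{proof}

We now put the fibres of a pencil on curves of small degree. For related results on arbitrary Cayley--Bacharach sets see [Pi] and [Ba].

\begin{lemma}
Let $\phi:C\to\PP^1$ have degree $k\le d-4$, and suppose that it is not a projection. Then the general fibre of $\phi$ lies on a reduced curve of degree $\delta$, where
\[2\le\delta\le e,\qquad \delta(m-\delta/2)\le k.\]
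If $\delta=e\ge8$, the general fibre lies on a quadric.
\end{lemma}

\begin{proof}
By Lemma 1.3 a), $2k\le m^2-4$. Let $\KK=\CC(\PP^1)$. The generic fibre of $\phi$ is a closed point $\Gamma\in\PP^3_\KK$ of degree $k$, and it suffices to prove the assertions for $\Gamma$.

Since $\Gamma$ moves on $C_\KK$, Riemann--Roch gives a nonzero linear form $\lambda$ on $H^0(\cO_\Gamma(e))$ which kills all forms of degree $e$. As $\cO_\Gamma$ is a field, $(\alpha,\beta)\mapsto\lambda(\alpha\beta)$ is a perfect pairing. With $p=\lfloor e/2\rfloor$ and $q=\lceil e/2\rceil$ we obtain the classical inequality
\begin{equation}\label{cb}
h_\Gamma(p)+h_\Gamma(q)\le k.
\end{equation}

Let $F$ be a surface over $\KK$ through $\Gamma$ of least degree $y$. By Lemma 1.2, $y\ge2$. Also $y\le q$, since otherwise \eqref{cb} would give $k\ge(p+1)^2+(q+1)^2\ge m^2/2$. Thus $2y<m$. By minimality $F$ is integral. It is smooth at $\Gamma$, since no nonzero partial derivative of its equation vanishes there.

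Let $S\to F$ be a resolution which is an isomorphism near $\Gamma$, and put $M=(c-y)H$. By the trace map, sections of $K_S+M$ are sections of $\omega_F(c-y)=\cO_F(e)$, so they are killed by $\lambda$. Put $\psi(x)=x(c-y-x/y)$. This function increases up to $x_0=y(c-y)/2$, where it attains its maximum $M^2/4$. Moreover
\begin{equation}\label{psi}
\psi(x)-x(m-x/2)=\frac{x(y-2)(x-2y)}{2y}.
\end{equation}
Hence $M^2/4\ge\psi(m)\ge m^2/2>k$, and Lemma 1.1 applies. Its divisor $D$ satisfies $D\cdot H<x_0$ and, by the Hodge index theorem, $\psi(D\cdot H)\le k$.

Let $\Delta\subset\PP^3_\KK$ be the image of an integral component of $D$ through $\Gamma$, and let $\delta$ be its degree. Then $\delta\le D\cdot H$, so $\psi(\delta)\le k$ and $\delta<m$. Also $\delta\ge2$, because $y\ge2$. If $\delta\ge2y$, then \eqref{psi} gives $\delta(m-\delta/2)\le k$.

Suppose that $\delta\le2y$. Then $k\ge\psi(\delta)\ge\delta(m-y)>\delta q$, so by B\'ezout $h_\Gamma(i)=h_\Delta(i)$ for $i\le q$. A general plane section of $\Delta$ shows that $h_\Delta(i)-h_\Delta(i-1)\ge\min(i+1,\delta)$. Since $h_\Gamma(y-1)=\binom{y+2}3=y^2+\binom y3$, we get
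\begin{equation}\label{hf}
h_\Gamma(i)\ge y^2+\binom y3+\sum_{a=y}^i\min(a+1,\delta)\qquad(y-1\le i\le q).
\end{equation}
If $\delta<2y$, the sum falls short of $(i+1-y)\delta$ by at most $\binom{y-1}2\le\binom y3$. So for $i=p,q$ we have
\[h_\Gamma(i)\ge y^2+(i+1-y)\delta>(i+1)\delta-\delta^2/4,\]
and \eqref{cb} gives the strict inequality $\delta(m-\delta/2)<k$.

In all cases $(m-\delta)^2\ge m^2-2k\ge4$, whence $\delta\le e$.

Finally let $\delta=e\ge8$. Then $k=\delta(m-\delta/2)$, so $\delta\ge2y$, and by \eqref{psi} either $y=2$ or $\delta=2y$. In the second case $p=q=y\ge4$ and $k=2y(y+2)$. But \eqref{hf} gives $h_\Gamma(y)\ge y^2+\binom y3+y+1>y(y+2)$, contrary to \eqref{cb}.
\end{proof}

Keep $\phi$ and $\delta$ as in Lemma 1.4. Put $A=\phi^*\cO(1)$, and let $a_0,a_1\in H^0(A)$ cut out two general fibres $\Gamma_0,\Gamma_1$. In analogy with the kernel bundles of Lazarsfeld [La1] and Paoletti [P1], set
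\[\cK=\ker\bigl(\cO_{\PP^3}^2\to A,\ (f_0,f_1)\mapsto f_0a_1-f_1a_0\bigr).\]
We shall apply Serre's construction to a subsheaf of $\cK$, much as one does with an ideal sheaf in proofs of the speciality theorem (cf.\ [P2]).

\begin{lemma}
There is a reflexive sheaf $\cE$ of rank four on $\PP^3$ with
\[c_1(\cE)=-2c,\qquad \ch_2(\cE)\ge c^2-d-2\delta,\]
such that each of $\cE$ and $\cE^*(-c)$ has a map to $\cK$ with kernel $\cO(-c)^2$.
\end{lemma}

\begin{proof}
Let $\Delta_i\supset\Gamma_i$ be reduced curves of degree $\delta$, and put $\cJ=\cI_{\Delta_0}\oplus\cI_{\Delta_1}\subset\cO^2$. The image $L$ of $\cJ$ in $A$ is nonzero, as $\delta<d$. It lies in $A(-\Gamma_0-\Gamma_1)=A^{-1}$. So $L=A^{-1}(-W)$ with $W$ effective, and we have
\[0\to\cK_1\to\cJ\to L\to0,\qquad\cK_1\subset\cK.\]
A reduced curve of degree $\delta$ is $\delta$-regular ([GLP]; see [G, Theorem 2.1] for unions). As $\delta\le e$, we have $\Ext^2(\cJ,\cO(-c))=H^1(\cJ(e))^*=0$. Since $\omega_C=\cO_C(e)$, we have $\cExt^2(L,\cO(-c))=A(W)$. Therefore the map
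\[\Ext^1(\cK_1,\cO(-c))\to\Ext^2(L,\cO(-c))=H^0(A(W))\]
is onto. Lifting $a_1$ and $-a_0$ gives an extension
\[0\to\cO(-c)^2\to\cE_1\to\cK_1\to0.\]
The sheaf $\cE_1$ is torsion free, with $c_1=-2c$ and $\ch_2=c^2-d-2\delta$. So $\cE=\cE_1^{**}$ has the required invariants. Dualizing the extension, we get
\[0\to\cO(-c)^2\to\cE^*(-c)\to\cO^2\to\cExt^1(\cK_1,\cO(-c)).\]
At the generic point of $C$ the last map is the surjection $\cO^2\to A$ which defines $\cK$. Hence $\cExt^1(\cE_1,\cO)$ vanishes at that point, so $\cE_1$ is free and equal to $\cE$ there.

It follows that the maps $\cE\to\cO^2$ and $\cE^*(-c)\to\cO^2$ both land in $\cK$ at the generic point of $C$. They then do so everywhere, because $\cO^2/\cK$ is a line bundle on $C$. The kernel of the first map is reflexive and agrees with $\cO(-c)^2$ outside codimension two, so it equals $\cO(-c)^2$.
\end{proof}

\begin{proposition}
Let $\phi:C\to\PP^1$ have degree $k\le d-4$, and suppose that it is not a projection. Let $j$ be the least integer with $H^0(\cK(j))\ne0$. Then
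\[k=d-4,\qquad w=0,\qquad\delta=e=2j\ge4.\]
\end{proposition}

\begin{proof}
Since $C$ is nondegenerate and $\phi$ is not a projection, $j\ge2$. Let $s$ be the least degree of a surface containing $C$, and set
\[u=\max(0,m-s),\qquad v=m-\delta,\qquad b=m-2j.\]
By Lemma 1.4,
\begin{equation}\label{v}
2\le v\le e,\qquad v^2\ge m^2-2k\ge w+4.
\end{equation}
In particular $w<e^2$.

\emph{Step 1: the polygon of $\cE$.} Write the slopes of the Harder--Narasimhan factors of $\cE$, repeated according to rank, as $x_i-c/2$ with $x_1\ge\dots\ge x_4$. Then $\sum x_i=0$. Bogomolov's inequality for the factors [HL, 7.3.1] gives $2\ch_2(\cE)\le\sum(x_i-c/2)^2$. Hence
\begin{equation}\label{bog}
\sum x_i^2\ge c^2-2d-4\delta=w+4v.
\end{equation}
Let $P(i)=x_1+\dots+x_i$. Suppose that the filtration has a term $U$ of rank $i\in\{1,2,3\}$, so that $P(i)>0$. We claim that
\begin{equation}\label{vert}
P(i)\le b/2+1\ \text{ if }i=1,3,\qquad P(i)\le u+2\ \text{ if }i=2.
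\end{equation}

If $i=1$, then $U=\cO(P(1)-c/2)$ has no nonzero map to $\cO(-c)$. So it maps nontrivially to $\cK$, and $c/2-P(1)\ge j$. If $i=3$, apply the same argument to $(\cE/U)^*(-c)\subset\cE^*(-c)$.

If $i=2$, then $c_1(U)=P(2)-c>-c$. A nonzero kernel of $U\to\cK$ would have $c_1\le-c$, while the image has $c_1\le0$. So $U\to\cK$ is injective. The determinant of $U\to\cO^2$ is then a nonzero form of degree $c-P(2)$ vanishing on $C$, and $P(2)\le c-s\le u+2$. This proves \eqref{vert}.

We use these bounds through Karamata's inequality: if the vertices of $P$ lie on or below a concave polygon with the same endpoints and slopes $x'_1,\dots,x'_4$, then $\sum x_i^2\le\sum x_i'^2$.

\emph{Step 2: $b>u$.} Otherwise, comparison with the slopes $\pm(u/2+1)$, each taken twice, gives $(u+2)^2\ge w+4v$. This is false if $u=0$, since $v\ge2$. If $u>0$, then Lemma 1.3 c) and \eqref{v} give $u^2<w<v^2$. So $(u+2)^2=u^2+4(u+1)<w+4v$, again a contradiction.

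Thus $u+2\le b+1$ and $2j<s$. Comparison with the slopes $\pm(b/2+1)$, $\pm b/2$ gives
\begin{equation}\label{b}
b^2+2b+2\ge w+4v.
\end{equation}
In particular $b\ge2$. Put $\eta=(b^2-w)/2$. If $v>b$, then \eqref{b} gives $\eta\ge b+1\ge3$. If $v\le b$, then \eqref{v} gives $\eta\ge2+(b^2-v^2)/2$. So $\eta\ge2$, with equality only if $v=b$.

\emph{Step 3: the base curve.} Take a nonzero $(f_0,f_1)\in H^0(\cK(j))$. Since $j<s$, neither form vanishes on $C$. A common factor could be cancelled, so by the minimality of $j$ the forms are coprime. They define a complete intersection curve $\Lambda$ of degree $j^2$. On $C$ we have $f_i=za_i$ with $z\in H^0(A^{-1}(j))$, so $\deg(C\cap\Lambda)=jd-k$. Lemma 1.3 b) gives $k\ge j(d-mj)$. Substituting $m=2j+b$ and $d=2j^2+2jb+2+\eta$, we find
\[4\le d-k\le4-(b-2)j(j-2)-(j-1)(\eta-2).\]
Hence $k=d-4$, $\eta=2$, and either $b=2$ or $j=2$. Then $v=b$ and $w=b^2-4$, and \eqref{b} gives $b\le3$.

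If $b=3$, then $j=2$ and $e=w=5$, so $u\le1$ by Lemma 1.3 c). Comparison with the slopes $\pm5/2$, $\pm1/2$ gives $\sum x_i^2\le13$, whereas $w+4v=17$. This contradicts \eqref{bog}. So $b=v=2$ and $w=0$.
\end{proof}

\begin{corollary}
Every morphism $C\to\PP^1$ of degree at most $d-5$ is a projection, and so is every morphism of degree $d-4$ if $w\ne0$. Moreover $\Gon(C)=d-l$.
\end{corollary}

\begin{proof}
The first assertion is contained in Proposition 1.6. Every smooth connected space curve of degree $d\ge10$ has $l\ge4$ [HS, Proposition 4.1]. In that case a morphism of degree less than $d-l$ would be a projection, which is absurd.

If $d\le9$, Lemma 1.3 shows that $l\le m\le4$ and that $(d,g)$ is $(4,1)$, $(6,4)$, $(8,9)$ or $(9,10)$. Such a curve is either a complete intersection or of type $(3,6)$ on a quadric [H1, IV.6.4--6.4.3]. The latter has $l=6$. So $C$ is a complete intersection of type $(2,2)$, $(2,3)$, $(2,4)$ or $(3,3)$, and [B] applies.
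\end{proof}

For the Clifford index we need to know that divisors of small degree impose many conditions on adjoint surfaces. Gotzmann's theorem is used here in the manner of [BGM].

\begin{lemma}
Let $y=1$ and $m\ge4$, or $y=2$ and $m\ge8$. Then every effective divisor $D$ on $C$ of degree at most $d-6$ satisfies $2h_D(e-y)\ge\deg D$.
\end{lemma}

\begin{proof}
Put $p=e-y$, $\theta_i=h_D(i)-h_D(i-1)$ and $\theta=\theta_p$. By Macaulay's theorem [BH, 4.2.10], once $\theta_i\le i$ the sequence is nonincreasing from $i$ on. Hence $\theta_i\ge\min(i+1,\theta)$ for $i\le p$. If $\theta\ge m-2y$, this gives
\[2h_D(p)\ge(m-1)(m-2y)\ge m^2/2-4\ge d-6.\]
So assume that $\theta\le m-1-2y$. Then $\theta\le p$ and $h_D(p)\ge\theta(p+1)-\binom\theta2$. It suffices to prove
\begin{equation}\label{tail}
\deg D-h_D(p)\le\binom\theta2+\theta(y+1),
\end{equation}
since by our assumption the right side is at most $\theta(p+1)-\binom\theta2$.

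Let $i\ge p$ be the first index with $\theta_{i+1}=\theta_i$, and call this value $\tau$. Then $h_D(i)-h_D(p)\le\binom\theta2-\binom\tau2$. If $\tau=0$ we are done.

Otherwise let $J$ be the ideal generated by the forms of degree at most $i$ vanishing on $D$, and let $V\supset D$ be its zero scheme. By Gotzmann's persistence theorem [BH, 4.3.3], the quotient of the polynomial ring by $J$ and a general linear form has dimension $\tau$ in every degree $\ge i$. So $V$ has dimension one and degree $\tau$. Summing over the degrees greater than $i$ also gives $\chi(\cO_V(i))\le h_D(i)$.

Let $\Lambda\subset V$ be the largest locally Cohen--Macaulay curve. It has degree $\tau<d$ and arithmetic genus at most $\binom{\tau-1}2$ [H2, 3.1]. So $\chi(\cO_\Lambda(i))\ge\tau(i+1)-\binom\tau2$. By Lemma 1.3 b),
\[\deg D\le\deg(C\cap\Lambda)+\operatorname{length}(\cI_\Lambda/\cI_V)\le m\tau+h_D(i)-\tau(i+1)+\binom\tau2.\]
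Since $\tau(m-i-1)\le\theta(y+1)$, this proves \eqref{tail}.
\end{proof}

\begin{theorem}
If $g\ge4$ and $C$ is not the complete intersection of two cubics, then $\Cliff(C)=\Gon(C)-2=d-l-2$.
\end{theorem}

\begin{proof}
If $d\le9$, then $C$ is a complete intersection of type $(2,3)$ or $(2,4)$, and the result is classical. Let $d\ge10$, so that $m\ge4$ and $l\ge4$.

Put $\gamma=\Cliff(C)$, and choose a divisor $N$ computing it with $r=h^0(N)-1$ minimal. Suppose that $\gamma\ne\Gon(C)-2$, so that $r\ge2$. We use two known facts.
\begin{itemize}
\item We have $\gamma=\Gon(C)-3$, and there is an effective divisor $D$ of degree $2r-3$ such that $B=N-D$ is a pencil of degree $\Gon(C)$ [CM, Theorem 2.3 and its proof].
\item $N$ is very ample. If $r\ge3$, then either $g=2\gamma+4$, or $r\ge10$ and $\deg N\ge6r-6$ [ELMS, \S1 and \S3].
\end{itemize}
Thus $\gamma\le d-7$, and $g-2\gamma-4\ge(e-4)d/2+11$. This is positive, because $d=10$ if $e=2$ and $d\le14$ if $e=3$. So either $r=2$, or $r\ge10$ and $\gamma\ge4r-6$. In both cases $\deg D\le d-6$.

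\emph{Claim: if $y$ is as in Lemma 1.8, every $R\in|yH-B|$ contains $D$.} Let $D_0$ be the least effective divisor with $D\le R+D_0$, and suppose that $D_0\ne0$. Then $2\le h^0(N-D_0)\le r$ and $h^1(N-D_0)\ge2$. By the minimality of $r$, the Clifford index of $N-D_0$ exceeds $\gamma$. This means that $h^0(N)-h^0(N-D_0)>\frac12\deg D_0$.

Inside $H^0(B+R+D_0)$, the subspaces $H^0(B+D)$ and $H^0(B+R)$ meet in $H^0(N-D_0)$. Using Riemann--Roch for the second inequality, we get
\[\tfrac12\deg D_0<h^0(yH+D_0)-h^0(yH)\le\deg D_0-h_{D_0}(e-y).\]
This contradicts Lemma 1.8 and proves the claim.

Suppose that $|B|$ is a projection. The claim with $y=1$ shows that $H-N$ is effective. As $h^0(H)=4$ and $r\ge2$, $N$ is $H$ or $H$ minus a point. Then $\gamma\ge d-6$, a contradiction.

So $|B|$ is not a projection. By Proposition 1.6, $\Gon(C)=d-4$, $e=2j\ge4$ and $d=e^2/2+2e+4$. If $r=2$, then $C$ is isomorphic to a smooth plane curve of degree $d-3$, and $(d-3)(d-6)=ed$. This is impossible, since $d>e+9$.

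Hence $r\ge10$, $d\ge41$ and $e\ge8$. By Lemma 1.4 the fibres $\Gamma_0,\Gamma_1$ lie on quadrics. These do not contain $C$, since $j>2$. They cut different residual divisors on $C$, for otherwise they would give a section of $\cK(2)$. So $|2H-B|$ has positive dimension. Its degree is $d+4$ and its moving part has degree at least $d-4$, so its fixed part has degree at most $8$. By the claim with $y=2$, this fixed part contains $D$, which has degree at least $17$. This is a contradiction.
\end{proof}

\section{Sharpness and higher dimension}

\subsection*{Generalized null correlation bundles}

The examples are zero loci of special sections of the bundles studied by Ein [E]. Fix $j\ge4$ and $j'\in\{j,j+1\}$. Let $f$ and $f'$ be general column vectors of two forms on $\PP^3$, of degrees $j$ and $j'$ respectively. Let $G$ be the cohomology of the monad
\[\cO\xrightarrow{(f,f')}\cO(j)^2\oplus\cO(j')^2\longrightarrow\cO(j+j'),\]
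whose second map is $(\alpha,\beta)\mapsto\alpha\wedge f'+\beta\wedge f$. It is a rank two bundle with $c_1=j+j'$ and $c_2=2jj'$. The kernel of the second map is generated by the six Koszul relations, so $G(j'-j)$ is globally generated.

Let $Q$ be a general traceless $2\times2$ matrix of quadrics. Then $(Qf,-Qf')$ defines a section $\sigma$ of $E=G(2)$. Its zero scheme $C$ is the locus where
\begin{equation}\label{eig}
Qf=zf,\qquad Qf'=-zf'
\end{equation}
for some scalar $z$. This scalar is unique, and it defines a section of $\cO_C(2)$.

\begin{lemma}
$C$ is a smooth connected curve of degree $d=2jj'+2j+2j'+4$. The entries of $f$ define a morphism $C\to\PP^1$ of degree $d-4-2(j'-j)$.
\end{lemma}

\begin{proof}
The same formulas define a bundle and a section on the space of values
\[\{(f,f',Q)\in\CC^2\oplus\CC^2\oplus\mathfrak{sl}_2:\ (f,f')\ne0\}.\]
If $f$ and $f'$ are both nonzero, the matrices $Q$ satisfying \eqref{eig} form a line, so $Q\mapsto\sigma$ is onto the fibre. If $f=0$, the fibre is $\langle f'\rangle\oplus\CC^2/\langle f'\rangle$. At a zero of $\sigma$, varying $Q$ fills the second summand. Varying $f$ gives the image of $Q-z$, which is the first summand provided $Q\ne0$. The case $f'=0$ is symmetric.

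So the section is transverse to zero outside a set of codimension five. Our forms take arbitrary values at each point of $\PP^3$, so $C$ is a smooth curve by generic smoothness. Its degree is $c_2(E)$. It is connected because $H^1(E^*)=0$, as the monad shows.

On the curve $\{f=0\}$, of degree $j^2$, the scheme $C$ is cut out by the form $Qf'\wedge f'$, of degree $2j'+2$. The morphism therefore has degree $jd-j^2(2j'+2)=2jj'+4j$.
\end{proof}

\begin{lemma}
$C$ has no five-secant line.
\end{lemma}

\begin{proof}
Fix $Q$. The scheme $Z=\{Q=0\}$ consists of eight points, no three of them collinear. Let $W$ be the double cover $z^2=-\det Q$ of $\PP^3\setminus Z$. On $W$, the kernels of $Q-z$ and $Q+z$ are line subbundles $L,L'$ of $\cO_W^2$. By \eqref{eig}, $C\setminus Z$ lifts to $W$, and along the lift $f$ and $f'$ take values in $L(j)$ and $L'(j')$.

Let $\ell$ be a line and $n\le5$. Consider the subschemes of $W$ of length $n$ which map isomorphically into $\ell$. They are curvilinear and lie on the inverse image of $\ell$, which is a curve in a smooth surface. Curvilinear schemes of length $i$ at a given point of a smooth surface depend on $i-1$ parameters. So our subschemes depend on at most $n$ parameters.

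Since $j\ge n-1$, each of them imposes $2n$ independent linear conditions on $(f,f')$. Hence, for general $(f,f')$, no member of a given family of lines of dimension less than $n$ meets $C\setminus Z$ in length $n$ or more. Taking $n=5,3,1$, we see that $\ell\cap(C\setminus Z)$ has length at most $4$, $2$, $0$ according as $\ell$ contains $0$, $1$, $2$ points of $Z$.

It remains to check that $C$ has no inflection at a point $x\in Z$. Near $x$ the entries of $Q$ are local coordinates. The curve is given by $Q=z\Phi$, where $\Phi$ is the involution with $\Phi f=f$ and $\Phi f'=-f'$. So it has the parametrization
\[Q=z\,\Phi(x)+z^2\,d\Phi_x(\Phi(x))+\cdots.\]
As the first derivatives of $f,f'$ at $x$ vary, the second coefficient runs through the tangent plane to $\{\det=-1\}\subset\mathfrak{sl}_2$ at $\Phi(x)$. This plane is complementary to $\Phi(x)$, so only one of its elements gives an inflection.
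\end{proof}

\begin{theorem}
If $j'=j+1$, then $E(-1)$ is globally generated and $\Gon(C)\le d-6<d-l$. If $j'=j$, then $E(-2)$ is globally generated and $C$ has a morphism to $\PP^1$ of degree $d-4$ which is not a projection.
\end{theorem}

\begin{proof}
By Lemmas 2.1 and 2.2, only the last assertion needs proof. If the morphism given by $f$ were also given by a pair $x$ of linear forms, the nonzero form $f\wedge x$ would vanish on $C$. Its degree is $j+1<m=2j+2$. This contradicts Lemma 1.3 c), because here $w=0$.
\end{proof}

\subsection*{Curves in $\PP^n$}

When $E=\bigoplus\cO(a_i)$ with $4\le a_1<a_2\le\dots\le a_{n-1}$, the next result is due to Hotchkiss, Lau and Ullery [HLU, Theorem 1.2]. The proof follows the pattern of [EF] and [HLU]. We avoid their Noether--Lefschetz theorems by working on the generic surface of a family.

\begin{theorem}
Let $E$ be a bundle of rank $n-1$ on $\PP^n$, $n\ge3$, with $E(-4)$ globally generated. Let the smooth curve $C$, of degree $d$, be the zero scheme of a section $\sigma$ of $E$. Then every morphism $\phi:C\to\PP^1$ of degree $k<d$ is a linear projection. In particular $\Gon(C)=d-l$, where $l$ is the largest length of the intersection of $C$ with an $(n-2)$-plane.
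\end{theorem}

\begin{proof}
Let $X\to\PP^n$ be the $\PP^1$-bundle of lines in $\cO\oplus\cO(4)$, with fibre coordinates $(z_0:z_1)$. Put $V=H^0(E(-4))$ and
\[\mathcal S=\{(x,\tau)\in X\times V:\ z_0\sigma=z_1\tau\}.\]
The part of $\mathcal S$ where $z_1\ne0$ is an affine bundle over the total space of $\cO(-4)$. So it is smooth and irreducible of dimension $\dim V+2$, with Picard group $\mathbf ZH$. The part where $z_1=0$ is the smooth variety $C\times V$. Since $\mathcal S$ is locally defined by $n-1$ equations, it is smooth and irreducible, and its Picard group is generated by $H$ and $C\times V$. The normal bundle of $C\times V$ is $\cO_C(4)$.

Let $S$ be the generic fibre of $\mathcal S\times\mathbf A^1\to V\times\mathbf A^1$. It is a smooth integral projective surface over $\KK=\CC(V)(T)$, where $T$ is the coordinate on $\mathbf A^1$. It contains $C_\KK$ as a nef divisor with $C^2=4d$. Every line bundle on $S$ restricts on $C_\KK$ to some $\cO_C(i)$.

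The fibre $\Gamma=\phi^{-1}(T)$ is a closed point of degree $k$. It does not impose independent conditions on $K_C$, hence not on $K_S+C$. Lemma 1.1 with $M=C$ gives an effective divisor $D$ through $\Gamma$ with $D\cdot C<2d$. As $C$ is nef and $C^2=4d$, the divisor $D$ does not contain $C$. Thus $\cO_C(D)=\cO_C(i)$ with $0<id<2d$, that is, $i=1$. So $H^0(\cO_C(1)\otimes\phi^*\cO(-1))\ne0$, and Lemma 1.2 concludes the proof.
\end{proof}

\begin{remark}
The first assertion of Theorem 2.4 fails if $4$ is replaced by $3$. Let $C$ be a smooth complete intersection of type $(3,a)$, $a\ge3$, on a smooth cubic surface. In a net of twisted cubics on the surface, those through a general point of $C$ cut out a pencil of degree $d-1$ whose general fibre is not planar.
\end{remark}

\end{document}
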